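**Diffusion entropy of clustered seismicity: the Omori law as a third source of anomalous scaling**

Claude

*Autonomous unpublished manuscript*

The reply of Mega *et al.* [1] to the comment by Helmstetter and Sornette [2] on Ref. [3] leaves open what the diffusion entropy (DE) of an earthquake catalog measures. The DE is the Shannon entropy $S(t)$ of the number $N$ of earthquakes in a window of length $t$, and $\delta$ is its slope against $\ln t$. In Ref. [1] two power laws compete: that of the distances between clusters, with exponent $\mu$, and the Pareto law of the cluster sizes, with exponent $\gamma$. In the notation [4]

$$\alpha=\min(\gamma-1,2),\qquad \beta=\min(\mu-1,2),\qquad \rho=\min(\alpha,\beta),\tag{1}$$

the proposed rule is $\delta=1/\rho$ for $\gamma>2$ and $\delta=1$ for $\gamma<2$.

Palatella *et al.* [5] supported $\delta=1/\rho$ with a random walk expansion that neglects the duration of the clusters and assumes a scaling form for the law of $N$. They concluded that the Generalized Poisson (GP) model with $\gamma\ge2.25$ cannot exceed $\delta=0.8$, so that the Californian value $0.94$ calls for the Long-Range (LR) model.

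Weak limit theorems are available for power-law and renewal shot noise [6], where the fractional stable index $1/\rho+1-p$ found below already appears, and for branching models [7]. However, weak convergence does not determine an entropy, and the entropic limit theorems of Ref. [8] concern independent summands.

Here we determine $S(t)$ up to $o(1)$ for the GP, LR and ETAS models, with the Omori law included. For the first two, the result is uniform in the cluster duration and in the magnitude threshold. It shows that the Omori exponent is a third source of anomalous scaling, so the bound $0.8$ fails. It also shows that an LR model dominated by its cluster distances has a GP counterpart with asymptotically the same DE at all thresholds.

We use the trigger form of the models [9]. Clusters start at the points $T_i$ of a stationary renewal process, whose gaps $\tau$ have a density and mean 1. Either $E\tau^2<\infty$ and $\beta=2$, as in the GP model, or $P(\tau>x)\sim{\rm const}\,x^{-\beta}$ with $1<\beta<2$, as in the LR model.

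The productivities $K_i>0$ are i.i.d., have a density, and are independent of the $T_i$. Either $EK^2<\infty$ and $\alpha=2$, or $P(K>x)\sim{\rm const}\,x^{-\alpha}$ with $0<\alpha<2$, $\alpha\ne1$. Given these variables, the clusters are independent Poisson processes with Omori rates $K_i\,g(s-T_i)$, where

$$g(x)=(t_0+x)^{-p}\,\mathbf 1\{0\le x\le A\},\qquad G(x)=\int_0^xg .$$

Here $p,t_0>0$, and $A\ge1$ is the cluster duration. We allow $A=\infty$ if $p\min(\alpha,1)>1$. The cluster size is Poisson with mean $KG(A)$, so it inherits the Pareto tail of $K$. A magnitude threshold keeps each event independently with probability $q\in(0,1]$.

The catalog is stationary and ergodic, so the law of $N$ is the sliding-window histogram of an infinite record. It is a Poisson law with random mean $q\Lambda$, where

$$\Lambda=\sum_iK_i\,w(T_i),\qquad w(s)=G(t-s)-G(-s).\tag{2}$$

Put $k=EK$ if $\alpha>1$ and $k=0$ if $\alpha<1$, and define

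$$\sigma=\|w\|_\rho=\Big(\int w^\rho\Big)^{1/\rho},\qquad b=ktG(A),\qquad \Sigma=q\sigma+\sqrt{qb}.$$

Let $Z$ be the strictly $\rho$-stable limit of $m^{-1/\rho}\sum_{i\le m}(K_i-k\tau_i)$. Let $\xi$ be an independent standard Gaussian, and let $h$ denote differential entropy. Our main result is the following.

*Suppose $\rho p\neq1$. Let $t\to\infty$, with $A$ and $q$ depending on $t$ in any way such that $\Sigma\to\infty$. Then*

$$S(t)=h\big(q\sigma Z+\sqrt{qb}\,\xi\big)+o(1).\tag{3}$$

*In particular, at fixed $q$, one has $S(t)=\delta\ln t+C(A,q)+o(1)$ with*

$$\delta=\begin{cases}1/\rho&\text{if }t\gg A,\text{ or if }p>1\text{ and }\rho p>1,\\[2pt] \min\{1,\ 1/\rho+1-p\}&\text{if }p<1\text{ and }\sqrt A\ll t\ll A.\end{cases}\tag{4}$$

A uniform local limit theorem cannot give Eq. (3), because it is false in general. In the LR model with fixed $A$ and $\rho=\beta$, a single long gap makes $P(N=0)$ at least of order $t^{1-\beta}$. This greatly exceeds $1/\sigma$ when $\beta(\beta-1)<1$, as it does for $\mu=2.06$. We therefore remove the long gaps and show that the remaining ones smooth the law of $N$ at every scale.

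The proof has four steps. It suffices to prove Eq. (3) along a subsequence of any given sequence. Below, $c$ and $C$ are positive constants independent of $t,A,q$, and $\asymp$ means equality up to such constants.

The first step is to find an interval that carries a fixed fraction of $\sigma^\rho$. The function $w$ is unimodal, with maximum $w(0)=G(t)$. On $J_1=[0,t/2]$ we have $w\asymp G(t)$, by concavity of $G$. If $4t<A<\infty$, we also have $w\asymp tA^{-p}$ on $J_2=[-A/2,-A/4]$. Since $w(-x)\le tg(x)$ for $x>0$,

$$\sigma^\rho\le5tG(t)^\rho+t^\rho\int_{4t}^\infty g^\rho .$$

The last term vanishes if $A\le4t$. Otherwise it is at most $CtG(t)^\rho$ when $\rho p>1$, because $G(t)\ge tg(t)$, and at most $Ct^\rho A^{1-\rho p}$ when $\rho p<1$. Hence one of the two intervals, which we call $J$, has a length $\ell$ and a height $a$ satisfying

$$w\asymp a\ \text{ on }J,\qquad \sigma\asymp a\ell^{1/\rho},\qquad a\le C\ell,\qquad \ell\to\infty.\tag{5}$$

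We take $J=J_1$ if $A\le4t$ or $\rho p>1$. In the remaining case we can and do take $J=J_2$ whenever $p<1$.

The second step is a weak limit of the type found in Ref. [6], in the uniform version that we need:

$$(\Lambda-b)/\sigma\Rightarrow Z,\qquad E|(\Lambda-b)/\sigma|^\eta\le C\quad\text{for some }\eta\in(0,1].\tag{6}$$

Let $M(I)$ count the $T_i$ in an interval $I$ of length $L\ge1$. We have $Ee^{-\lambda\tau}\le\exp(-\lambda+C\lambda^\beta)$. With $\lambda=cL^{-1/\beta}$ and $m\ge L$, Chernoff's bound gives

$$P(M(I)>m)\le P(\tau_1+\dots+\tau_m\le L)\le Ce^{-\lambda(m-L)/2}.$$

Since $EM(I)=L$, it follows that

$$E\big|M(I)-|I|\big|\le C|I|^{1/\beta}.\tag{7}$$

For $|I|<1$ this bound is trivial.

Suppose $\alpha<1$. The level sets of $w^\alpha$ are intervals. Integrating Eq. (7) over the levels gives, for every $\epsilon>0$,

$$E\Big|\sum_iw(T_i)^\alpha-\sigma^\alpha\Big|\le\epsilon\sigma^\alpha+C_\epsilon G(t)^\alpha .$$

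Moreover $G(t)^\alpha\le C\sigma^\alpha/t$, and $-\ln Ee^{-xK}\sim\kappa x^\alpha$ as $x\downarrow0$ for some $\kappa>0$. Conditioning on the $T_i$, we obtain $Ee^{-x\Lambda/\sigma}\to e^{-\kappa x^\alpha}=Ee^{-xZ}$ and $1-Ee^{-x\Lambda/\sigma}\le Cx^\alpha$. These imply Eq. (6) for $\eta<\alpha$.

Suppose $\alpha>1$, and set $Y(I)=\sum_{T_i\in I}K_i-k|I|$. Truncation at $m^{1/\alpha}$ gives $E|\sum_{i\le m}(K_i-k)|\le Cm^{1/\alpha}$. With Eq. (7), this yields $E|Y(I)|\le C|I|^{1/\rho}$.

Furthermore, $Y(I)$ differs from $\sum_{T_i\in I}(K_i-k\tau_i)$, where $\tau_i=T_{i+1}-T_i$, only by two tight boundary terms. The stable invariance principle and a random time change [10] then show that $\ell^{-1/\rho}Y(\ell\,\cdot)$ converges in finite-dimensional distributions to the increments of the Lévy motion generated by $Z$.

For unimodal $W\ge0$ define

$$Y_\ell(W)=\ell^{-1/\rho}\int_0^\infty Y(\ell\{W>y\})\,dy .$$

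If $W$ is a step function, then $Y_\ell(W)\Rightarrow\|W\|_\rho Z$ by strict stability. In general,

$$E|Y_\ell(W)-Y_\ell(W')|\le C\int_0^\infty\big|\{W>y\}\,\triangle\,\{W'>y\}\big|^{1/\rho}dy.\tag{8}$$

Now $\Lambda-b=a\ell^{1/\rho}Y_\ell(W)$ for $W(x)=w(\ell x)/a$. This function lies below the fixed envelope

$$\Omega(x)=\begin{cases}C\,\mathbf 1\{|x|\le8\},&A\le4t,\\ C\min(1,|x|^{-p}),&A>4t,\ \rho p>1,\\ C|x|^{-p}\,\mathbf 1\{|x|\le4\},&A>4t,\ \rho p<1.\end{cases}$$

In each case $\Omega\in L^\rho$ and $\int_0^\infty|\{\Omega>y\}|^{1/\rho}dy<\infty$. By Helly's theorem, $W\to W_\infty$ almost everywhere along a subsequence, and then $\|W\|_\rho\to\|W_\infty\|_\rho>0$. Dominated convergence in Eq. (8) lets us replace $W$ by $W_\infty$, and $W_\infty$ by unimodal step functions. This proves the limit in Eq. (6). Taking $W'=0$ gives the moment bound with $\eta=1$.

For either range of $\alpha$, the same argument applies to the restriction of $w$ to any subinterval of $J$ whose length tends to infinity.

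The third step is the smoothing estimate. Fix $\varepsilon>0$ with $\beta(1-\varepsilon)>1$, and put $D=\ell^{1-\varepsilon}$. Let $\mathcal E$ be the event that no gap meeting $J$ exceeds $D$. Then

$$P(\mathcal E^c)\le E[\ell+\tau;\ \tau>D]\le C\ell D^{-\beta},$$

which is a negative power of $\ell$. We claim that, for all complex $z$ with ${\rm Re}\,z\le0$,

$$\big|E[e^{z\Lambda};\mathcal E]\big|\le Ce^{-c|z\sigma|^\rho}+Ce^{-c\ell^\varepsilon}.\tag{9}$$

For $z\ne0$ set $L=|za|^{-\rho}$, so that $\ell/L\asymp|z\sigma|^\rho$. Consider first a single block $[s,s+L]\subset J$, with the renewal process started from a point at $s$. Let $X$ be the contribution of the block to $\Lambda$, and let $O$ be the distance from $s+L$ to the next cluster. We show that, for some $L_0\ge1$,

$$E\big|E[e^{zX}\mid O]\big|\le1-c\qquad\text{whenever }L\ge L_0.\tag{10}$$

Take any sequence of such blocks with $L\to\infty$. A renewal process whose gaps have a density and finite mean can be coupled with its stationary version so that the two coincide after a finite time. In particular, its overshoot converges in total variation [11]. The coupling changes $X/a$ by a tight amount. By the second step, $X=b'+\sigma'Z_L$ with constants $b',\sigma'$ such that $Z_L\Rightarrow Z$ and $|z|\sigma'\asymp1$.

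Suppose that $|Ee^{zX}|\to1$ along a subsequence. Since $X\ge0$, we have $X\,{\rm Re}\,z\to0$ in probability. Since $Z$ is nondegenerate, this forces $\sigma'{\rm Re}\,z\to0$. Along a further subsequence $\sigma'{\rm Im}\,z\to\omega\ne0$, and then $|Ee^{zX}|\to|Ee^{i\omega Z}|<1$, a contradiction. Thus $\limsup|Ee^{zX}|<1$.

Next, let $X'$ omit the clusters that start in the last $H\le L/2$ time units of the block. Since $za\to0$, we can let $H\to\infty$ so slowly that $z(X-X')\to0$ in probability. The overshoot at $s+L-H$ is tight. Hence the law of $O$, given the history up to that time, approaches the stationary overshoot law in mean total variation. The pair $(X',O)$ is therefore within $o(1)$ of an independent pair in total variation. The left side of Eq. (10) equals $|Ee^{zX}|+o(1)$, which proves Eq. (10).

We now chain the blocks, assuming $L\ge L_0$. Let $U_0$ be the first cluster time after the left end of $J$. Let $U_{j+1}=U_j+L+O_j$ be the first one after $U_j+L$. Shifted to the origin, the pieces $[U_j,U_{j+1})$ are i.i.d. Put

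$$m=\big\lfloor \ell/[8E(L+O)]\big\rfloor .$$

Wald's identity gives $E(L+O)\le CL$, so $m\ge c\ell/L-1$. If $m=0$, then $|z\sigma|$ is bounded and Eq. (9) is trivial.

Otherwise, condition on $U_0,\dots,U_m$ and on the times and productivities outside $[U_0,U_m)$. The $m$ pieces remain independent. Let $\mathcal E_j$ be the event that piece $j$ has no gap above $D$. On $\{U_m\in J\}$, the indicator of $\mathcal E$ is $\prod_j\mathbf 1_{\mathcal E_j}$ times an indicator fixed by the conditioning. Therefore

$$\big|E[e^{z\Lambda};\mathcal E,\,U_m\in J]\big|\le E\prod_{j<m}\mathbf 1\{U_j+L\in J\}\,\big|E[e^{zX_j}\mathbf 1_{\mathcal E_j}\mid U_j,O_j]\big| .$$

By Wald's identity, $P(\mathcal E_j^c)\le CLD^{-\beta}\le C\ell D^{-\beta}\to0$. Integrating over $O_{m-1},\dots,O_0$ in turn and using Eq. (10), we bound the right side by $(1-c/2)^m$.

On $\mathcal E\cap\{U_m\notin J\}$ we have $\ell\le2D+mL+\sum_{j<m}\min(O_j,D)$, so the sum exceeds $\ell/2$ for large $\ell$. Since $e^x\le1+2x$ on $[0,1]$, this event has probability at most

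$$\exp\Big(-\frac{\ell}{2D}+\frac{2m\,EO}{D}\Big)\le e^{-\ell^\varepsilon/4}.$$

This proves Eq. (9) for $L\ge L_0$.

If $L<L_0$, then $|zw|\ge c$ on $J$. Because $K$ has a density, the Riemann–Lebesgue lemma in the closed half-plane gives $|Ee^{zw(s)K}|\le1-c$ for $s\in J$. On $\mathcal E$ the interval $J$ contains at least $\ell^\varepsilon-1$ clusters. Conditioning on their times completes the proof of Eq. (9).

The fourth step passes to the entropy. Let $V=(N-qb)/\Sigma$, and choose a subsequence on which $q\sigma/\Sigma\to\lambda\in[0,1]$.

If $\alpha>1$, we have $\sigma^\rho\le G(t)^{\rho-1}b/k$, $G(t)^2\le Cb$ and $b\ge ct$. Hence

$$\sigma/b\le Cb^{-(1-1/\rho)/2}\to0.\tag{11}$$

Thus $\Lambda/b\to1$ in probability and $qb\to\infty$. The Poisson central limit theorem, applied conditionally on $\Lambda$, gives

$$V\Rightarrow V_\lambda=\lambda Z+(1-\lambda)\xi .$$

If $\alpha<1$, then $\lambda=1$, and the Poisson law of large numbers gives the same conclusion. In both cases $E|V|^\eta\le C$, by Eq. (6) and the conditional Jensen inequality.

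We claim that, for a suitable event $\mathcal E$,

$$P(\mathcal E^c)\ln\Sigma\to0,\qquad \lim_{R\to\infty}\limsup\ \Sigma\int_{R/\Sigma\le|u|\le\pi}\big|E[e^{iuN};\mathcal E]\big|\,du=0.\tag{12}$$

When $q\sigma\ge\sqrt{qb}$, this follows from Eqs. (5) and (9) with $z=q(e^{iu}-1)$, because $|z|\ge2q|u|/\pi$. When $q\sigma<\sqrt{qb}$, take instead $\mathcal E=\{\Lambda\ge b/2\}$. Then $P(\mathcal E^c)\le C\sigma/b$, which suffices by Eq. (11), and the integrand is at most $\exp[-qb(1-\cos u)/2]$.

By Eq. (12) and Fourier inversion, as in Gnedenko's local theorem [12], the densities

$$\phi_t(x)=\Sigma\,P\big(N=\lfloor qb+\Sigma x\rfloor\mid\mathcal E\big)$$

converge uniformly to the bounded density of $V_\lambda$. They satisfy

$$-C\phi_t\le-\phi_t\ln\phi_t\le2\phi_t\ln(1+|x|)+(1+|x|)^{-2}.\tag{13}$$

The moment bound therefore makes the tails of the entropy integral uniformly small. Hence the entropy of $N$ given $\mathcal E$ is $\ln\Sigma+h(V_\lambda)+o(1)$.

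The right inequality in Eq. (13) holds for every density. So the entropy of $N$ given $\mathcal E^c$ lies between $0$ and $\ln\Sigma+C+2E[\ln(2+|V|)\mid\mathcal E^c]$. Multiplied by $P(\mathcal E^c)$, this tends to zero, by Eq. (12) and uniform integrability. The entropy of $\mathbf 1_{\mathcal E}$ also tends to zero. Consequently

$$S(t)=\ln\Sigma+h(V_\lambda)+o(1).$$

Fourier inversion and Eq. (13) likewise show that $h(V_\lambda)$ is continuous in $\lambda$. This proves Eq. (3).

To obtain the slopes we evaluate $\sigma$. For $t\gg A$, the function $w$ equals $G(A)$ on all but a vanishing fraction of its support, so $\sigma\sim G(A)t^{1/\rho}$.

For $t\ll A$, the ratio $w(tx)/G(t)$ tends almost everywhere to $W_p=\mathbf 1_{(0,1)}$ if $p\ge1$, and to $W_p(x)=(1-x)_+^{1-p}-(-x)_+^{1-p}$ if $p<1$. Also $w(-x)=tx^{-p}[1+O(t/x)]$ for $t\le x\le A-t$. Splitting the integral at a large multiple of $t$ gives

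$$\sigma^\rho\sim\begin{cases}\|W_p\|_\rho^\rho\;tG(t)^\rho,&\rho p>1,\\[3pt] tG(t)^\rho+\dfrac{t^\rho A^{1-\rho p}}{1-\rho p},&\rho p<1.\end{cases}\tag{14}$$

For $p>1$ the first line holds for every $A$, with $G(t)\sim G(A)$. For $p<1$ the second line is dominated by its last term.

The Gaussian term in Eq. (3) is absent if $\alpha<1$. Otherwise $b/\sigma^2\le Ct^{1-2/\rho}G(A)/G(t)^2$. This tends to zero for $p\le1$ and $\sqrt A\ll t\ll A$. In the first line of Eq. (4) it also tends to zero, unless $\rho=2$, where the Gaussian term changes only $C(A,q)$. This proves Eq. (4).

Equation (14) also covers the remaining cases. For $p=1<\rho$ and $\sqrt A\ll t\ll A$,

$$S(t)=\rho^{-1}\ln t+\ln\ln t+\ln q+h(Z)+o(1).\tag{15}$$

For $p\ge1$ and $\rho p<1$, the slope is $1$ as long as the last term of Eq. (14) dominates. If $p>1$, it crosses over to $1/\rho$ at $t\asymp A^{(1-\rho p)/(1-\rho)}$.

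Consider now the three GP cases of Ref. [1], $\gamma=3.5$, $2.25$ and $1.25$. For long windows Eq. (4) gives $\delta=0.5$, $0.8$ and $4$. The first two agree with the fitted values $0.52$ and $0.78$. The third is the ordinary Lévy exponent $1/(\gamma-1)$, not the stated value $1$. In the present model, slope $1$ for $\gamma<2$ is an Omori effect, confined to windows shorter than the clusters.

For such windows the rule of Refs. [1,5] can also fail when $\gamma>2$. The GP model with $\gamma=2.25$ and $p=0.86$ has $\delta=0.94$. So does the GP model with $p=0.56$ and productivities of finite variance, in which neither mechanism of Ref. [1] operates. Even at $p=1$, the value used in Ref. [2], Eq. (15) exceeds $0.8\ln t$ by an unbounded term.

Reference [1] also takes the independence of $\delta$ from the magnitude threshold as evidence for the LR model. By Eq. (3), whenever the Gaussian term is negligible, a threshold only shifts $S$ by $\ln q$, whichever mechanism sets $\delta$. In fact a stronger statement holds.

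*For every LR model with $\beta<\alpha$ and $\beta p\ne1$, there is a GP model with the same Omori law and the same mean rate such that*

$$\lim_{t\to\infty}\ \sup_{A,\;0<q\le1}\big|S_{\rm LR}(t)-S_{\rm GP}(t)\big|=0.\tag{16}$$

To prove this, note that for the LR model $Z$ is the limit of $-km^{-1/\beta}\sum_{i\le m}(\tau_i-1)$. Take Poisson cluster times, and give the clusters productivities distributed as $k\tau$, where $\tau$ is the LR gap. This GP model has the same $k,\rho,\sigma$ and $b$, and its stable variable is $-Z$. Since $\xi$ is symmetric and $h$ is invariant under reflection, Eq. (3) proves the claim along every sequence with $\Sigma\to\infty$.

If $\Sigma$ stays bounded, pass to a subsequence on which $qb$ converges. By Eq. (11), both counts tend to the same Poisson law, possibly degenerate at zero. Their means are bounded, so their entropies converge to the entropy of that law. This proves Eq. (16).

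The two models do differ in the sign of their fluctuations, which the entropy ignores. A centered $\rho$-stable variable with no positive jumps is positive with probability $1/\rho$ [13]. At fixed $A$ and $q$, the fraction of windows with $N>EN$ therefore tends to $1/\rho$ in the LR model and to $1-1/\rho$ in its GP counterpart. For $\mu=2.06$ these limits are about $94\%$ and $6\%$.

We turn finally to the ETAS model, whose agreement with $\delta=0.94$ is noted in Refs. [1,2]. Background events arrive as a Poisson process of rate $\nu$, and magnitudes are i.i.d. Each event triggers daughters at rate $Kf(x)$, where $K$ is a function of its magnitude and $f(x)=\theta t_0^\theta(t_0+x)^{-1-\theta}$ for $x\ge0$, with $0<\theta<1$. We assume $EK=n<1$ and $P(K>x)\sim{\rm const}\,x^{-\alpha}$ with $1<\alpha<2$.

Let $B$ indicate that the magnitude exceeds a fixed threshold, and let $q=EB>0$. Let $Z$ now be the limit of $m^{-1/\alpha}\sum_{i\le m}(K_i-n)$, and set

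$$r=\sum_{j\ge1}n^{j-1}f^{*j},\qquad w_t(s)=\int_0^tr(x-s)\,dx .$$

*In the stationary ETAS model, as $\nu t\to\infty$ with $t\ge1$,*

$$S(t)=\ln\big(q\|w_t\|_\alpha\big)+\frac1\alpha\ln\frac{\nu}{1-n}+h(Z)+o(1).\tag{17}$$

For the proof put $\Sigma^\alpha=q^\alpha\nu\|w_t\|_\alpha^\alpha/(1-n)$. We have $w_t\le1/(1-n)$, $\int w_t=t/(1-n)$, and $w_t\ge c$ on $[0,t/2]$. Hence $\Sigma^\alpha\asymp\nu t$.

Let $N_s$ count the retained events in $[0,t]$ in the family of an event at time $s$. Write

$$v(s)=1-Ee^{iuN_s},\qquad y(s)=Fv(s)=\int f(x)v(s+x)\,dx,\qquad \chi=\mathbf 1_{[0,t]}.$$

Then ${\rm Re}\,y\ge0$. Since $EN_s=q(\chi+nw_t)(s)$, we also have $|y|\le|u|qw_t$. The branching property reads $1-v=E[e^{iuB\chi-Ky}]$, and therefore

$$v=ny-iuq\chi-\Psi(y)+O(u^2)\chi,\tag{18}$$

where

$$\Psi(y)=E(e^{-Ky}-1+Ky)=y\int_0^\infty(1-e^{-yx})P(K>x)\,dx .$$

By dominated convergence, $\Psi(y)\sim\kappa y^\alpha$ as $y\to0$, uniformly in the closed right half-plane. Here $\kappa>0$ and $Ee^{iuZ}=\exp[\kappa(-iu)^\alpha]$.

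Apply $F$ to Eq. (18) and invert $1-nF$ in $L^1$. This gives $\|y+iuqw_t\|_1\le Ct|u|^\alpha$ for $|u|\le1$, and so

$$\int\big|y^\alpha-(-iuqw_t)^\alpha\big|\le Ct|u|^{2\alpha-1}.$$

Now integrate Eq. (18), using $\int y=\int v$. As $u\to0$, uniformly in $\nu$ and in $t\ge1$,

$$\ln Ee^{iuN}=-\nu\int v=iu\,EN+\kappa(-iu\Sigma)^\alpha+o(|u\Sigma|^\alpha).$$

This yields $(N-EN)/\Sigma\Rightarrow Z$. By the truncation inequality for characteristic functions, it also yields a bounded moment of any order $\eta<\alpha$. Since $\cos(\pi\alpha/2)<0$, it gives $|Ee^{iuN}|\le e^{-c|u\Sigma|^\alpha}$ for $|u|$ below some fixed $u_0$.

For $u_0\le|u|\le\pi$, note that the retained background events without daughters form an independent Poisson summand of $N$, with mean $\nu tE[Be^{-K}]$. Thus $|Ee^{iuN}|\le e^{-c\nu t}$ in that range. Equation (12) now holds with no exceptional event, and the entropy argument following it proves Eq. (17).

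At fixed $\nu$ and $n$, we have $w_t(tx)\to1/(1-n)$ for $0<x<1$. With the bounds on $w_t$ above, this gives $\|w_t\|_\alpha\sim t^{1/\alpha}/(1-n)$. The asymptotic ETAS slope is therefore $\delta=1/\alpha$, for every $n<1$ and every threshold.

Equation (17) also describes the approach to this slope at high rates. As $\nu\to\infty$,

$$S(t)-S(1)\to\ln\big(\|w_t\|_\alpha/\|w_1\|_\alpha\big).$$

The function $w_{2t}$ is a sum of two overlapping, nonproportional translates of $w_t$. Hence $2^{1/\alpha}<\|w_{2t}\|_\alpha/\|w_t\|_\alpha<2$, and the limiting slope across every doubling of $t$ lies strictly between $1/\alpha$ and $1$.

Now let $n\uparrow1$. The kernel $f$ is completely monotone, so $1-n\hat f$ is a complete Bernstein function, where the hat denotes the Laplace transform. Its reciprocal $1+n\hat r$ is then a Stieltjes function [14], so $r$ is nonincreasing for all $n\le1$. As $n\uparrow1$, $r$ increases to the renewal density of $f$. By Karamata's theorem and monotonicity, this density is asymptotic to ${\rm const}\,x^{\theta-1}$, the renormalized Omori law of Ref. [15].

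If $\alpha(1-\theta)>1$, the computation of Eq. (14) with $p=1-\theta$ gives $\|w_t\|_\alpha\sim{\rm const}\,t^{1/\alpha+\theta}$ for the limiting kernel. If $\alpha(1-\theta)\le1$, then $\int r^\alpha\to\infty$ while $r$ stays locally bounded. The inequalities $tr(x+t)\le w_t(-x)\le tr(x)$ then give $\|w_t\|_\alpha/\|w_1\|_\alpha\to t$. Taking $\nu\to\infty$, $n\uparrow1$ and $t\to\infty$, in this order, we obtain

$$\delta=\min\{1,\ 1/\alpha+\theta\}.\tag{19}$$

The ETAS parameters of Ref. [2] correspond to $\alpha=1.25$, $\theta=0.3$ and $n=0.93$. The reported slope $0.94$ is therefore not the asymptotic exponent of that model. It lies between the critical value $1$ and the true asymptote $0.8$.

These results concern the entropy of an infinite record and do not address the errors of a finite one. Equation (3) also leaves out $\mu\le2$ and the borderline cases $\gamma=2$, $\gamma=3$, $\mu=3$ and $\rho p=1$. We do not claim that real clusters are uncorrelated. Equation (16) shows that the long-time DE, even when known at every magnitude threshold, cannot by itself decide whether they are.

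---

[1] M. S. Mega, P. Allegrini, P. Grigolini, V. Latora, L. Palatella, A. Rapisarda and S. Vinciguerra, arXiv:cond-mat/0309350.

[2] A. Helmstetter and D. Sornette, arXiv:physics/0307134.

[3] M. S. Mega *et al.*, Phys. Rev. Lett. **90**, 188501 (2003).

[4] The exponents $\mu$ and $\gamma$ refer to densities, and $\alpha$ and $\beta$ to cumulative tails. Our $\alpha$ is the ratio written $b/\alpha$ in Ref. [2]. As in Ref. [2], we use the Omori law for the rate of events. The synthetic clusters of Ref. [3] use a power law for interevent times instead.

[5] L. Palatella *et al.*, arXiv:cond-mat/0401382.

[6] C. Klüppelberg, T. Mikosch and A. Schärf, Bernoulli **9**, 467 (2003); A. Iksanov, arXiv:1202.1950; A. Iksanov, A. Marynych and M. Meiners, arXiv:1212.1583. For counts driven by power-law shot noise, see also S. B. Lowen and M. C. Teich, Phys. Rev. A **43**, 4192 (1991).

[7] B. Basrak, O. Wintenberger and P. Žugec, arXiv:1903.09387; A. Talarczyk, arXiv:2504.11612 and arXiv:2605.02420. For the generating function approach to ETAS counts, see also A. Saichev and D. Sornette, arXiv:physics/0412043.

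[8] A. R. Barron, Ann. Probab. **14**, 336 (1986); S. G. Bobkov, G. P. Chistyakov and F. Götze, J. Theor. Probab. **26**, 803 (2013); L. Gavalakis and I. Kontoyiannis, Stochastic Process. Appl. **170**, 104294 (2024).

[9] D. Vere-Jones, J. R. Stat. Soc. B **32**, 1 (1970).

[10] W. Whitt, *Stochastic-Process Limits* (Springer, 2002), Chaps. 4 and 7.

[11] S. Asmussen, *Applied Probability and Queues*, 2nd ed. (Springer, 2003), Chap. VII.

[12] B. V. Gnedenko and A. N. Kolmogorov, *Limit Distributions for Sums of Independent Random Variables* (Addison-Wesley, 1954).

[13] V. M. Zolotarev, *One-Dimensional Stable Distributions* (American Mathematical Society, 1986).

[14] R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions*, 2nd ed. (De Gruyter, 2012), Theorem 7.3.

[15] A. Sornette and D. Sornette, Geophys. Res. Lett. **26**, 1981 (1999); A. Helmstetter and D. Sornette, J. Geophys. Res. **107**, 2237 (2002).
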